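# The optimal rate of qubit stabilizer codes with a transversal T gate is 1/3

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that physical transversal $T$ realizes logical transversal $T$ on an $[\![n,k,d]\!]$ qubit stabilizer code with $d\ge2$. We prove that $n\ge 3k+4d$. The code may be degenerate or non-CSS, and Clifford corrections are allowed. The best previous bound was $n\ge 2k+3d-4$. The Bravyi–Haah codes and the 15-qubit code meet the new bound. The bound extends to all finer dyadic rotations, and for each of them it gives the exact minimum length at distance two. We also construct explicit codes of every rate below $1/3$ with polynomial distance and no corrections. Near this rate, the best previous distance was $2^{O(\sqrt{\log n})}$.

## 1. Introduction

### Previous results

Rengaswamy, Calderbank, Newman and Pfister [1] characterized the stabilizer codes preserved by transversal $T$. They showed that CSS codes are optimal among the non-degenerate ones, and asked for families with constant rate and growing distance. Their characterization does not say which parameters are possible. The following is now known.

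*Constructions.* Bravyi and Haah [2] gave $[\![3k+8,k,2]\!]$ codes with logical gate $T^{\otimes k}$, for even $k$. Asymptotically good codes were first found with trivial or Clifford logical action [3, 4]. San-José [5] and Lin, Wu and Cheng [6] obtained them with logical $T$ gates; see also [7, 8]. At high rate, the best result I know is due to Wills [9]. For every rate below $1/3$, he constructs codes with logical gate $T^{\otimes k}$ and distance $2^{(c+o(1))\sqrt{\log n}}$, where $c>0$ depends on the rate.

*Bounds.* Nezami and Haah [10] proved $n\ge2k$ for triorthogonal codes with $d\ge 2$. Prakash [11] proved a Singleton bound over all fields. For logical $T^{\otimes k}$ it reads $n\ge 2k+3d-4$, and at level $\ell$ of the Clifford hierarchy it limits the rate to $1/(\ell-1)$.

So the best rate for $T$ was known only to lie between $1/3$ and $1/2$, even at distance two. We close this gap.

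### New results

Fix $\ell\ge3$ and put
$$h=2^{\ell-1},\qquad \zeta=e^{2\pi i/2^\ell},\qquad R=\operatorname{diag}(1,\zeta).$$
The $T$ gate is the case $\ell=3$, $h=4$.

An *encoding* is an isometry $E|\psi\rangle=W(|\psi\rangle\otimes|0^{n-k}\rangle)$ with $W$ a Clifford unitary. Its image is a stabilizer code. We say that this code *realizes $R$ on $t$ logical qubits* if
$$D\,R^{\otimes n}E=E'\,(R^{\otimes t}\otimes L)\tag{1}$$
for some encoding $E'$, some unitary $L$ on the other $k-t$ logical qubits, and some diagonal gate $D$ in level $\ell-1$ of the Clifford hierarchy. The freedom in $E'$ allows an arbitrary Clifford correction. The freedom in $D$ includes every pattern of $R$ and $R^\dagger$ gates.

**Theorem 1.** If an $[\![n,k,d]\!]$ stabilizer code with $d\ge2$ realizes $R$ on $t\ge1$ logical qubits, then
$$n\ \ge\ (2^{\ell-1}-1)\,t+2^{\ell-1}d .$$
If $t+d$ is odd, the same inequality holds with $t+1$ in place of $t$. In particular, logical $T^{\otimes k}$ requires $n\ge3k+4d$.

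The Bravyi–Haah codes and the $[\![2^{\ell+1}-1,1,3]\!]$ Reed–Muller codes attain equality. Some hypothesis on the logical gate is needed, since codes with logical CCZ gates can have rate tending to $1/2$ [12].

**Corollary 2.** For every $k\ge1$ and $\ell\ge3$, the shortest stabilizer code of distance at least 2 that realizes $R$ on $k$ logical qubits has length exactly
$$2\lceil k/2\rceil\,(2^{\ell-1}-1)+2^\ell .$$

**Theorem 3.** There are absolute constants $c_0,c_1>0$ with the following property. Let $k,d\ge2$ and suppose that $\theta=\log d/\log k\le c_0$. Then one can construct, in time polynomial in $k$, a CSS code with $k$ logical qubits and length
$$n\le\Bigl(3+c_1\sqrt{\theta\ln(1/\theta)}\Bigr)k$$
on which $T^{\otimes n}$ acts as logical $T^{\otimes k}$, up to a global phase and with no correction. Every non-identity stabilizer and every nontrivial logical Pauli operator has weight at least $d$.

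Thus rate $1/3-\varepsilon$ is attained with distance $n^{\Omega(\varepsilon^2/\log(1/\varepsilon))}$.

Let $n(k,d)$ be the least length of any stabilizer code of distance at least $d$ that realizes $T$ on $k$ logical qubits. Theorems 1 and 3 together give
$$n(k,d)=(3+o(1))\,k\qquad\text{whenever }2\le d\le k^{o(1)}.$$
In this whole range, degeneracy, non-CSS stabilizers and Clifford corrections give no gain in asymptotic rate.

**Notation.** For binary vectors, $|u|$ is the Hamming weight, $u*v$ is the coordinatewise product, and $u\cdot v=|u*v|\bmod 2$. The *$X$-part* of a Pauli operator $i^jX^uZ^z$ is $u$.

## 2. From stabilizer codes to binary codes

An *$\ell$-pair* is a pair of binary linear codes $C_2\subseteq C_1\subseteq\mathbb F_2^n$ satisfying two conditions:

- $|c*u_2*\cdots*u_\ell|$ is even for all $c\in C_2$ and $u_2,\dots,u_\ell\in C_1$;
- $C_1$ contains a word of odd weight.

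Since $c*c=c$, the first condition also holds for products with fewer factors. In particular $C_2\perp C_1$, and so $C_2\neq C_1$.

Let $\rho$ be the rank of the dot product as a bilinear form on $C_1$. Let $\delta$ be the minimum weight in $C_2^\perp\setminus C_1^\perp$.

Reductions of the following kind appear in [1, 13, 14]. We give a proof that covers all the corrections allowed in (1).

**Lemma 4.** Under the hypotheses of Theorem 1, there is an $\ell$-pair of length $n$ with $\rho\ge t$ and $\delta\ge d$.

*Proof.* For a function $f$ from $\mathbb F_2^n$ to the unit circle, put $\partial_uf(x)=f(x)/f(x+u)$. If the Pauli operator $P$ has $X$-part $u$, then
$$\operatorname{diag}(f)\,P\operatorname{diag}(f)^\dagger=\operatorname{diag}(\partial_uf)\,P.\tag{2}$$
The functions whose second differences all equal 1 are the constant multiples of characters. Each level of the hierarchy is closed under multiplication by Paulis. So by (2) and induction, $\operatorname{diag}(f)$ lies in level $j$, up to phase, exactly when all $(j+1)$-fold differences of $f$ equal 1.

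On one bit, $j\ge1$ differences in direction 1 turn $\zeta^x$ into $\zeta^{2^{j-1}(2x-1)}$. Hence
$$\partial_{u_\ell}\cdots\partial_{u_1}\zeta^{|x|}=(-1)^{|u_1*\cdots*u_\ell|}.\tag{3}$$

Write $U=DR^{\otimes n}$ and $[A,B]=ABA^{-1}B^{-1}$. For Paulis $P_j$ with $X$-parts $u_j$, equations (2) and (3) give
$$[\cdots[[UP_1U^\dagger,P_2],P_3],\dots,P_\ell]=(-1)^{|u_1*\cdots*u_\ell|}I.\tag{4}$$
Indeed, each commutator takes one more difference, and the sign $[P_1,P_2]$ disappears in the second commutator.

Let $\mathcal S$ and $\mathcal S'$ be the stabilizers of the images of $E$ and $E'$. Let $C_2$ be the set of $X$-parts of elements of $\mathcal S$. Let $C_1$ be the set of $X$-parts of Paulis commuting with $\mathcal S$. Then $C_1^\perp$ consists of those $z$ for which $Z^z$ acts as a scalar on the code. Since $U$ is diagonal, $\mathcal S'$ gives the same code $C_1$. Each $z\in C_2^\perp\setminus C_1^\perp$ gives a nontrivial logical operator $Z^z$, so $\delta\ge d$.

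Let $P_1$ commute with $\mathcal S$, and let $P_2,\dots,P_\ell$ commute with $\mathcal S'$. Then $P_1E=E\bar P_1$ and $P_jE'=E'\bar P_j$ for $j\ge2$, where the $\bar P_j$ are $k$-qubit Paulis. Every $k$-qubit Pauli arises in this way. Let $a_j$ be the $X$-part of $\bar P_j$.

Suppose that $\bar P_1$ is supported on the first $t$ qubits. Then (1) gives
$$UP_1U^\dagger E'=E'R^{\otimes k}\bar P_1(R^{\otimes k})^\dagger .$$
Applying (4) to both the physical and the logical operators yields
$$|u_1*\cdots*u_\ell|\equiv|a_1*\cdots*a_\ell|\pmod 2.\tag{5}$$
Taking $P_1\in\mathcal S$, so that $a_1=0$, proves the first condition for an $\ell$-pair.

Next take $\bar P_1=X_i$ with $i\le t$, and call the $X$-part of $P_1$ $u^{(i)}$. Taking $P_2=\dots=P_\ell$ in (5) gives $u^{(i)}\cdot u_2=(a_2)_i$. Since $a_2$ is arbitrary, $\rho\ge t$.

Finally put $u=u^{(1)}$. Taking $P_3=\dots=P_\ell$ in (5) gives
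$$|u*v*w|\equiv(u\cdot v)(u\cdot w)\qquad\text{for all }v,w\in C_1 .$$
Choose $v$ with $u\cdot v=1$ and put $w=u$. This gives $u\cdot u=1$, so $u$ has odd weight. ∎

## 3. Proof of Theorem 1

The main step counts the zeros and poles of a determinant. It is a matrix version of the classical distance argument for binary BCH and Goppa codes, in which squaring supplies extra parity checks.

**Lemma 5.** If an $\ell$-pair has no coordinate on which $C_2$ vanishes identically, then
$$n\ge 2\lceil\rho/2\rceil(h-1)+2h .$$

*Proof.* Let $c_1,\dots,c_r$ be a basis of $C_2$, and let $\xi_1,\dots,\xi_r$ be a basis of $F=\mathbb F_{2^r}$ over $\mathbb F_2$. Put
$$\alpha=\sum_\nu\xi_\nu c_\nu\in F^n .$$
By hypothesis every coordinate $\alpha_i$ is nonzero.

Because the $c_\nu$ are binary, the coordinatewise power $\alpha^{2^m}=\sum_\nu\xi_\nu^{2^m}c_\nu$ lies in the $F$-span of $C_2$. So if $j\ge1$ has $s$ ones in binary, then $\alpha^j$ is a product of $s$ vectors from that span.

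Let $y$ be a product of $e\in\{0,1,2\}$ words of $C_1$, where the empty product is the all-ones word $\mathbf 1$. Every positive integer $j<2^{\ell-e+1}-1$ has at most $\ell-e$ ones in binary. By multilinearity,
$$\sum_i\alpha_i^{\,j}y_i=0\qquad\text{for }1\le j<2^{\ell-e+1}-1.\tag{6}$$

Let $p\ge\rho$ be the rank of the dot product on $V=C_1+\langle\mathbf 1\rangle$. Since $C_1$ has an odd word, $\mathbf 1$ is not in the radical of $V$. We can therefore choose $w_1=\mathbf 1$ and $w_2,\dots,w_p\in C_1$ forming a basis of $V$ modulo its radical. Their Gram matrix is invertible.

Define a symmetric $p\times p$ matrix over $F(z)$ by
$$G_{ab}(z)=\sum_{i=1}^n\frac{\alpha_i}{z-\alpha_i}\,w_{a,i}w_{b,i}
=\sum_{j\ge1}z^{-j}\sum_{i=1}^n\alpha_i^{\,j}w_{a,i}w_{b,i}.$$
Write $\operatorname{ord}$ for the order of vanishing at $z=\infty$. We bound $\operatorname{ord}\det G$ from both sides.

*Upper bound.* The matrix $G(0)$ is the Gram matrix, so $\det G\ne0$. By the Cauchy–Binet formula, $\det G$ is a linear combination of the products $\prod_{i\in J}\alpha_i/(z-\alpha_i)$ over $p$-element sets $J$. So $\det G\cdot\prod_{i=1}^n(z-\alpha_i)$ is a nonzero polynomial. Therefore
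$$\operatorname{ord}\det G\le n .$$

*Lower bound.* The word $w_a*w_b$ is a product of at most two words of $C_1$. One word suffices if $a=b\ne1$, or if exactly one of $a,b$ equals 1. It is the empty product if $a=b=1$. In these three situations, (6) shows that $\operatorname{ord}G_{ab}$ is at least $h-1$, $2h-1$ and $4h-1$ respectively. Writing $[\cdot]$ for the indicator of a condition, this says
$$\operatorname{ord}G_{ab}\ge h-1+h\bigl([a=1]+[b=1]+[a=b]\bigr).$$
Hence, for a permutation $\sigma$ with $\operatorname{fix}(\sigma)$ fixed points,
$$\operatorname{ord}\prod_aG_{a\sigma(a)}\ge p(h-1)+2h+h\operatorname{fix}(\sigma).$$
It follows that $n\ge p(h-1)+2h$. This proves the lemma when $p$ is even.

Suppose that $p$ is odd. Since $G$ is symmetric and the characteristic is two, the terms for $\sigma$ and $\sigma^{-1}$ cancel unless $\sigma=\sigma^{-1}$. Every such $\sigma$ has a fixed point. So
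$$n\ge p(h-1)+3h>(p+1)(h-1)+2h .\qquad∎$$

We now bring in the distance. Put
$$\Phi(\rho,\delta)=(h-1)\bigl(\rho+[\rho+\delta\text{ odd}]\bigr)+h\delta .$$
This function is nondecreasing in each argument. Theorem 1 states that $n\ge\Phi(t,d)$, so it follows from Lemma 4 and the next lemma.

**Lemma 6.** Every $\ell$-pair with $\delta\ge2$ satisfies $n\ge\Phi(\rho,\delta)$.

*Proof.* We may delete a coordinate on which $C_1$ vanishes, or delete two coordinates that agree on all of $C_1$. Neither operation changes the parity of the weight of any product of codewords. So the result is an $\ell$-pair with the same $\rho$. Padding with zeros shows that $\delta$ does not decrease. We may therefore assume that $C_1^\perp$ has no word of weight 1 or 2.

Choose $x\in C_2^\perp\setminus C_1^\perp$ of weight $\delta$, and a set $A\subset\operatorname{supp}x$ of size $\delta-2$.

We claim that for each $q\notin A$, no nonzero $y\in C_2^\perp$ is supported in $A\cup\{q\}$. Such a $y$ would have weight less than $\delta$, so it would lie in $C_1^\perp$ and have $|y|\ge3$. Then $x+y\in C_2^\perp\setminus C_1^\perp$, and
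$$|x+y|\le\delta-(|y|-1)+1<\delta .$$
This is a contradiction. Hence $C_2$ projects onto $\mathbb F_2^{A\cup\{q\}}$ for every $q\notin A$.

Let $C_1'$ be $C_1$ with the coordinates in $A$ deleted. Let $C_2'$ consist of the words of $C_2$ that vanish on $A$, with those coordinates deleted. The even-product condition is inherited. By the claim, $C_2'$ vanishes identically on no coordinate.

Write $C_1=M\oplus M_0$, where $M\subseteq C_2$ projects isomorphically onto $\mathbb F_2^A$ and $M_0$ consists of the words vanishing on $A$. Since $M\perp C_1$, the dot product has rank $\rho$ on $M_0$, and $M_0$ contains an odd word.

Deleting $A$ adds the dot product on $A$ to the bilinear form. The new form is unchanged on $M_0$, is nondegenerate on $M$, and makes $M$ orthogonal to $M_0$. So $C_2'\subseteq C_1'$ is an $\ell$-pair of rank $\rho+\delta-2$. Lemma 5 gives
$$n-(\delta-2)\ge(h-1)\bigl(\rho+\delta-2+[\rho+\delta\text{ odd}]\bigr)+2h,$$
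which rearranges to $n\ge\Phi(\rho,\delta)$. ∎

## 4. Proof of Corollary 2

The lower bound is $\Phi(k,2)$. The matching codes are a direct extension of the Bravyi–Haah family, and we include them for completeness.

Let $k$ be even. On the set $\{1,\dots,k+2\}\times\mathbb F_2^{\ell-1}$, consider the code $C$ spanned by two kinds of functions:

- the linear functions of $x\in\mathbb F_2^{\ell-1}$;
- the functions $(i,x)\mapsto b_i$, where $b\in\mathbb F_2^{k+2}$ has even weight.

Any product of $\ell$ of these generators has even weight. If at most $\ell-2$ factors are of the first kind, the sum over $x$ vanishes. Otherwise the sum over $i$ vanishes, because $|b|$ and $k+2$ are even.

Let $I=\{(i,0):i\le k\}$, and write the words of $C$ as $(a,u)$ with $a$ the part on $I$. Every $a\in\mathbb F_2^k$ occurs, and
$$|u_1*\cdots*u_\ell|\equiv|a_1*\cdots*a_\ell|\pmod2.\tag{7}$$
In particular $u\cdot u'=a\cdot a'$, so $u$ determines $a$. Write $a=\pi(u)$.

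Let $C_1$ be the code formed by the words $u$, and let $C_2=\ker\pi$. The length is $(h-1)k+2h$. The code $C_2$ contains the linear functions and the indicator of $i>k$, so it has full support. Also $C_1\subseteq C_2^\perp$. Hence the associated CSS code has distance at least 2.

Let $E|a\rangle$ be the uniform superposition over $\pi^{-1}(a)$. Choose a linear projection $\Pi$ of the ambient space onto $C_1$, and put
$$D=\operatorname{diag}\bigl(\zeta^{|\pi(\Pi x)|-|\Pi x|}\bigr).$$
By (3) and (7), $D$ lies in level $\ell-1$. By construction $DR^{\otimes n}E=ER^{\otimes k}$.

For odd $k$, take the code for $k+1$ and fix its last logical qubit to $|0\rangle$. ∎

## 5. Proof of Theorem 3

From now on $\ell=3$. An *$(n,k,d)$-system* is a linear code $C_1\subseteq\mathbb F_2^n$ together with a linear surjection $\pi:C_1\to\mathbb F_2^k$, with kernel $C_2$, such that:

- **(a)** $|c|\equiv-|\pi(c)|\pmod8$ for all $c\in C_1$;
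- **(b)** every nonzero word of $C_2^\perp$ has weight at least $d$.

The identity $2|c*c'|=|c|+|c'|-|c+c'|$ and (a) give
$$c\cdot c'=\pi(c)\cdot\pi(c').\tag{8}$$
So $C_1\subseteq C_2^\perp$. Consider the CSS code with $X$-stabilizers $C_2$ and $Z$-stabilizers $C_1^\perp$. By (b), every non-scalar Pauli operator commuting with its stabilizer has weight at least $d$.

Encode $|a\rangle$ as the uniform superposition over $\pi^{-1}(a+\mathbf 1)$. By (a), $T^{\otimes n}$ multiplies this state by $\zeta^{|a|-k}$. So $T^{\otimes n}$ acts as logical $T^{\otimes k}$ up to a global phase. It therefore suffices to construct short systems.

### 5.1 Cyclic codes of rate near 1/2 whose squares have large distance

We use Cascudo's idea [15] of restricting the weight of each exponent in every cyclic window of its binary expansion. We take windows of almost full length, with a threshold just below one half.

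**Lemma 7.** Let $1\le w\le m/20$ be integers, and put $\eta=w/m$ and $N=2^m-1$. There are binary linear codes $C$ and $B$ of length $N$ such that:

1. all weights in $C$ are divisible by 4;
2. $|u*u'*b|$ is even for all $u,u'\in C$ and $b\in B$;
3. $\dim B\le m2^w$, and $B^\perp$ has minimum distance greater than $2^w$;
4. $\dim C\ge\bigl(\tfrac12-O(\sqrt{\eta\ln(1/\eta)})\bigr)N$.

*Proof.* Put $s=m-w$. Let $\Gamma$ be the set of nonzero $m$-bit integers having at most $(s-2)/2$ ones in each cyclic window of length $s$. Then $\Gamma\subseteq\{1,\dots,N-1\}$, and $\Gamma$ is closed under doubling modulo $N$. We claim that
$$e+e'+j\not\equiv0\pmod N\qquad(e,e'\in\Gamma,\ 0\le j<2^w).\tag{9}$$

Suppose otherwise. Then for some $c\in\{1,2\}$,
$$e+e'+j=cN=2^w(c2^s-1)+(2^w-c).$$
Write $e=2^wx+y$ and $e'=2^wx'+y'$ with $0\le y,y'<2^w$. Since $y+y'+j\le3\cdot2^w-3$, we have $y+y'+j=2^w\kappa+(2^w-c)$ with $\kappa\in\{0,1\}$. Hence
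$$x+x'+\kappa=c2^s-1 .$$
The right side has at least $s$ ones in binary. The binary digit sum is subadditive, so the left side has at most $s-1$ ones. This proves (9).

Index the coordinates by $\mathbb F_{2^m}^\times$. The $\mathbb F_{2^m}$-span of the functions $x^e$, $e\in\Gamma$, has dimension $|\Gamma|$. It is closed under coordinatewise squaring, so its reduced echelon basis is binary. Its binary words therefore form a cyclic code $C$ of dimension $|\Gamma|$.

Let $B$ consist of the words $(\operatorname{Tr}g(x))_x$, where $g\in\mathbb F_{2^m}[x]$ has degree less than $2^w$. By (9), $\sum_xu(x)u'(x)g(x)=0$ for $u,u'\in C$. Taking traces gives item 2.

A word $z\in B^\perp$ satisfies $\sum_xz_xx^j=0$ for $0\le j<2^w$. The Vandermonde determinant now gives item 3.

Since $\mathbf 1\in B$, the code $C$ is self-orthogonal. Hence $u\mapsto|u|/2\bmod2$ is linear on $C$. The $N$ cyclic shifts of $u$ sum to zero because $|u|$ is even. As $N$ is odd, item 1 follows.

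It remains to count $\Gamma$. Take $m$ uniformly random bits and replace each bit $x$ by $2x-1$. Let $\Sigma$ be the total sum. Apart from the exclusion of zero, membership in $\Gamma$ means that every cyclic window of length $s$ has sum at most $-2$.

Put $\lambda=\sqrt{8w\ln(1/\eta)}$. Every window of length $w$ lies in one of $\lceil m/w\rceil$ cyclic intervals of length $2w$ starting at multiples of $w$. Its sum is a difference of two partial sums of that interval.

By Hoeffding's maximal inequality, some partial sum of a given interval reaches $\lambda$ in absolute value with probability at most $2e^{-\lambda^2/(4w)}=2\eta^2$. So, except with probability at most $4\eta$, every window of length $w$ has sum at least $-2\lambda$. If also $\Sigma\le-2\lambda-2$, then every complementary window has sum at most $-2$.

We have $\Pr(\Sigma\le0)\ge1/2$. The interval $(-2\lambda-2,0]$ contains at most $\lambda+2$ possible values of $\Sigma$, each of probability at most $m^{-1/2}$. Therefore
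$$\frac{|\Gamma|+1}{2^m}\ge\frac12-\frac{\lambda+2}{\sqrt m}-4\eta .$$
Since $1/m\le\eta$, item 4 follows. ∎

### 5.2 From these codes to systems

The next proof uses three familiar tools: doubling of divisible codes [16], writing cubic phases as sums of parities [12], and punctured Reed–Muller codes [17]. The resulting relation between classical and quantum rate is the same one that appears in [9].

**Lemma 8.** Let $C$ be an $[N,k]$ code with all weights divisible by 4. Let $B$ be a code of length $N$ such that $|u*u'*b|$ is even for all $u,u'\in C$ and $b\in B$. Suppose that $B^\perp$ has minimum distance at least $d\ge2$. Then there is an $(n,k,d)$-system with
$$n\le2N-k+O\bigl(((\dim B)^3+d)^3\bigr).$$

*Proof.* **Step 1: repeat the redundant coordinates.** Permute the coordinates so that $C=\{(a,\varphi(a)):a\in\mathbb F_2^k\}$, and put
$$v(a)=(a,\varphi(a),\varphi(a)).$$
Then $|v(a)|=2|(a,\varphi(a))|-|a|\equiv-|a|\pmod8$.

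Split each $b\in B$ as $(b_0,b_1)$ in the same way, and let
$$S=\{(b_0+b_0',\,b_1,\,b_1'):b,b'\in B\}.$$
By the hypothesis on $B$, the weight $|v(a)*v(a')*s|$ is even for all $s\in S$.

If $(z_0,z_1,z_2)\in S^\perp$, then both $(z_0,z_1)$ and $(z_0,z_2)$ lie in $B^\perp$. So $S^\perp$ has minimum distance at least $d$.

**Step 2: write the weight defect using few parities.** Let $s_1,\dots,s_r$ be a basis of $S$, so that $r\le2\dim B$. Put $s(y)=\sum_iy_is_i$ for $y\in\mathbb F_2^r$. For any binary words $x_i$, inclusion–exclusion gives
$$\Bigl|\sum_ix_i\Bigr|\equiv\sum_i|x_i|-2\sum_{i<j}|x_i*x_j|+4\sum_{i<j<l}|x_i*x_j*x_l|\pmod8.\tag{10}$$

Define
$$\lambda_i(a)=\tfrac12|v(a)*s_i|\bmod2,\qquad \mu_{ij}(a)=|v(a)*s_i*s_j|\bmod2 .$$
Each $\mu_{ij}$ is linear. Each $\lambda_i$ is well defined and linear because $|v(a)*v(a')*s_i|$ is always even. By (10), modulo 8,
$$\begin{aligned}|v(a)+s(y)|+|a|\equiv{}&\sum_iy_i|s_i|-2\sum_{i<j}y_iy_j|s_i*s_j|+4\sum_{i<j<l}y_iy_jy_l|s_i*s_j*s_l|\\&+4\sum_iy_i\lambda_i(a)+4\sum_{i<j}y_iy_j\mu_{ij}(a).\end{aligned}$$

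There are $O(r^3)$ terms on the right. Each is an integer multiple of $f_1$, $2f_1f_2$ or $4f_1f_2f_3$, where the $f_i$ are binary linear forms in $(a,y)$, read as integers in $\{0,1\}$. With $\oplus$ denoting addition modulo 2,
$$2f_1f_2=f_1+f_2-(f_1\oplus f_2).$$
Using this identity twice writes $4f_1f_2f_3$ as an integer combination of at most seven linear forms.

Reduce all coefficients into $\{0,\dots,7\}$ and repeat each form that many times. This gives a linear map $\beta:\mathbb F_2^{k+r}\to\mathbb F_2^K$, with $K=O(r^3)$, such that
$$|v(a)+s(y)|\equiv-|a|+|\beta(a,y)|\pmod8.\tag{11}$$
The bound on $K$ does not depend on $k$.

**Step 3: cancel the defect.** Let $\tau\ge1$ be least with $2^{\tau+1}\ge K+d$, and let $M=\mathrm{RM}(\tau,3\tau+1)$. Its length is $O((K+d)^3)$. Its dual $\mathrm{RM}(2\tau,3\tau+1)$ has minimum distance $2^{\tau+1}$. Applying (10) to monomials shows that all weights in $M$ are divisible by 8.

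Write the words of $M$ as $(p,q)$, where $p$ consists of the first $K$ coordinates. Every $p$ occurs, because $K$ is less than the dual distance. Define
$$C_1=\{(v(a)+s(y),\,q):\ a\in\mathbb F_2^k,\ y\in\mathbb F_2^r,\ (\beta(a,y),q)\in M\}.$$
By (11), each such word has weight congruent to $-|a|$ modulo 8. As in (8), words with parameters $a$ and $a'$ have dot product $a\cdot a'$. Since every $a'$ occurs, a word determines its parameter $a$. This defines $\pi$ and proves (a).

For (b), let $(z,z')\in C_2^\perp$ have weight less than $d$. Then $z'$ is orthogonal to every $q$ with $(0,q)\in M$. The dual of a shortened code is the punctured dual, so $(p',z')\in M^\perp$ for some $p'$. This word has weight less than $K+d$, so it is zero.

Thus $z'=0$. Every $y$ occurs with $a=0$, so $z\in S^\perp$. Step 1 now gives $z=0$. ∎

### 5.3 Choice of parameters

Put $m=\lfloor\frac12\log_2k\rfloor$ and $w=\lceil\log_2d\rceil$, so that $\eta=w/m\le8\theta$. If $c_0$ is small enough, then $\eta\le1/20$, and the code $C$ of Lemma 7 has dimension $k_0\ge N/4$.

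Apply Lemma 8. Its error term is
$$O\bigl((m2^w)^9\bigr)=O(m^92^{0.45m})=O(N/m)=O(\eta N).$$
We obtain an $(n_0,k_0,d)$-system with
$$\frac{n_0}{k_0}\le\frac{2N}{k_0}-1+O(\eta)\le3+O\bigl(\sqrt{\eta\ln(1/\eta)}\bigr).$$

Take the direct sum of $\lceil k/k_0\rceil$ copies. Keep only the words whose image under $\pi$ vanishes beyond the first $k$ coordinates. This leaves $C_2$ unchanged, so the result is an $(n,k,d)$-system.

Since $k_0\le\sqrt k$ and $k^{-1/2}\le\eta$,
$$n\le(k+\sqrt k)\,\frac{n_0}{k_0}\le\Bigl(3+O\bigl(\sqrt{\theta\ln(1/\theta)}\bigr)\Bigr)k .$$
Every step is an enumeration or a linear-algebra computation of size polynomial in $k$. This proves Theorem 3. ∎

## 6. A classical consequence and open questions

For an $(n,k,d)$-system, the code $\{(\pi(c),c):c\in C_1\}$ has all weights divisible by 8. Its dual distance is at least $d$. Indeed, if $(z_0,z)$ is a dual word then $z\in C_2^\perp$, and $z=0$ forces $z_0=0$.

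So for every $\varepsilon>0$ there are explicit 8-divisible binary codes of rate at least $1/4-\varepsilon$ with polynomial dual distance. Reddy and Kashyap [4] ask for constant rate with *linear* dual distance. We do not settle that question.

Two other questions remain. We do not know whether linear distance is possible at every rate below $1/3$. For $\ell\ge4$, Corollary 2 shows that the optimal rate at distance two is $1/(2^{\ell-1}-1)$, but we do not know whether this rate can be approached at every distance.

## References

1. N. Rengaswamy, R. Calderbank, M. Newman, H. D. Pfister, *Classical coding problem from transversal T gates* (2020); full version arXiv:1910.09333.
2. S. Bravyi, J. Haah, *Magic-state distillation with low overhead*, Phys. Rev. A 86, 052329 (2012).
3. E. Berardini, R. Dastbasteh, J. Etxezarreta Martinez, S. Jain, O. Sanz Larrarte, *Asymptotically good CSS-T codes and a new construction of triorthogonal codes*, arXiv:2412.08586.
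4. K. S. M. Reddy, N. Kashyap, *Asymptotically good CSS codes that realize the logical transversal Clifford group fault-tolerantly*, arXiv:2601.08568.
5. R. San-José, *Asymptotically good binary triorthogonal codes and higher-level transversal gates*, arXiv:2609.08203.
6. T. Lin, B. Wu, B. Cheng, *Asymptotically good quantum codes with addressable transversal T gates*, arXiv:2609.35129.
7. A. Meiburg, *Constant rate codes with fully addressable transversal T: good codes, sparse checks*, arXiv:2609.38996.
8. B. Wu, T. Lin, B. Cheng, *Substantially improved rate and distance for addressable transversal phase gates*, arXiv:2611.04964.
9. A. Wills, *Improved quantum codes with transversal T gates*, arXiv:2608.24000.
10. S. Nezami, J. Haah, *Classification of small triorthogonal codes*, arXiv:2107.09684, Lemma 7.
11. S. Prakash, *A Singleton bound for codes with transversal non-Clifford gates, and a Tsfasman–Vlăduț–Zink construction for large alphabets*, arXiv:2612.00424, Theorem 3.4.
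12. E. T. Campbell, M. Howard, *Unified framework for magic state distillation and multiqubit gate synthesis with reduced resource cost*, Phys. Rev. A 95, 022316 (2017).
13. M. A. Webster, A. O. Quintavalle, S. D. Bartlett, *Transversal diagonal logical operators for stabiliser codes*, arXiv:2303.15615.
14. *Optimality of CSS codes with transversal non-Clifford gates under full logical action*, arXiv:2612.16818.
15. I. Cascudo, *On squares of cyclic codes*, arXiv:1703.01267.
16. K. Betsumiya, A. Munemasa, *On triply even binary codes*, J. London Math. Soc. 86 (2012).
17. J. Haah, M. B. Hastings, *Codes and protocols for distilling T, controlled-S, and Toffoli gates*, arXiv:1709.02832.
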